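\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\triangleright}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GK}{\mathrm{GKdim}\,}
\newcommand{\sw}[1]{{}_{(#1)}}

\begin{document}

\title{Classification of quantum differentials on $B_q[G]$ and $q$-fuzzy orbits}
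\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transmutation turns a bicovariant calculus on $C_q[G]$ into a covariant calculus on the braided group $B_q[G]$. We prove a converse, for all semisimple $G$ and all covariant quotients of $B_q[G]$: every covariant first order calculus that is finitely generated on both sides is inner and is a quotient of a transmuted one. We classify these calculi by Harish-Chandra bimodules. On a generic $q$-fuzzy orbit of any type $G/L$ they are free and correspond to the finite-dimensional subcomodules of the coordinate algebra not containing $1$. On the $q$-fuzzy or nonstandard Podle\'s spheres we list all covariant calculi that are finitely generated as right modules, at every radius, including the radii excluded from the classification of Heckenberger and Kolb.
\end{abstract}
\maketitle

\section{Introduction}

A noncommutative algebra has no preferred differential calculus, and for a quantum space one hopes that covariance will reduce the choice to a list. This happens for $C_q[G]$, whose finite-dimensional bicovariant calculi are described by representations and central elements of $G$ \cite{Ma:dcla,BS}. In \cite{Ma}, Majid transmuted them to calculi on the braided group $B_q[G]$, of which $U_q(g)$ is essentially a localisation. He also realised the nonstandard Podle\'s spheres as `$q$-fuzzy' quotients of $B_q[SU_2]$, and proposed to obtain calculi on these and on other quantised orbits by passing to the quotient. We answer two questions raised by this construction.

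The first is how many calculi it misses. Only one adjoint copy of the quantum group acts on an orbit, so Woronowicz's description of bicovariant calculi \cite{Wor} does not apply. We show that under a finiteness condition it misses none. In Section~2 we classify, on any covariant quotient of any $B_q[G]$, the covariant calculi that are finitely generated on both sides. In Section~3 we deduce that each is a quotient of a transmuted calculus, and that on $B_q[G]$ itself the transmuted calculi are exactly the projective ones.

The second question is what survives on a given orbit. For Podle\'s spheres, calculi of low dimension were classified in \cite{Pod,AS,Her2} and an infinite family was constructed in \cite{Her1}. The strongest result that we know is due to Heckenberger and Kolb \cite{HK}. They classified all finite-dimensional covariant calculi on the nonstandard spheres, apart from an infinite sequence of exceptional radii, and found generically one irreducible calculus for each irreducible subcomodule of the sphere. Their proof rests on an explicit computation of the dual coalgebra, and we know of no counterpart for the quantised orbits of higher rank studied in \cite{DGS,DM}. In Section~4 we extend their generic answer to every $G$ and every Levi subgroup. In Section~5 we settle the exceptional radii. The result there shows that our general theorem would be false with finite generation on one side only. It also corrects \cite[Prop.~7]{Ma}: the 4D calculus on $B_q[SU_2]$ induces zero on all the $q$-fuzzy spheres but one, and the 3D calculus comes instead from the 9D one.

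The Hopf algebra theory is in the Appendix. It starts from the familiar fact that a covariant action differs from an inner one by a further, commuting action. The new point is that finite generation forces this further action to factor through a finite-dimensional algebra. We rely throughout on the work of Joseph and Letzter on the locally finite part of $U_q(g)$ \cite{JL1,JL2}. The passage from bimodules to Verma modules is their quantum version of the method of Bernstein and Gelfand \cite{BG}.

\section{Covariant calculi on quotients of $B_q[G]$}

{\bf 2.1} We work over $\C$ with $q>0$, $q\ne1$. Let $g$ be a complex semisimple Lie algebra and $G$ its compact simply connected group, with weight lattice $\sP$, Weyl group $\CW$ and half sum of positive roots $\varrho$. Let $U=U_q(g)$ have generators $E_i,F_i,K_\lambda$ ($\lambda\in\sP$), with the coproduct of \cite{Jan}. Thus $\Delta e=e\tens1+K_i\tens e$ for $e=E_i$ and for $e=F_iK_i$, where $K_i=K_{\alpha_i}$. The adjoint action is $h\la x=h\sw1xSh\sw2$. A {\em comodule} will mean a $C_q[G]$-comodule, that is, a sum of finite-dimensional $U$-modules of type 1. The letters $V,W$ denote finite-dimensional ones, with actions $\rho_V,\rho_W$.

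The quantum Killing form identifies $B_q[G]$ with the subalgebra $B\subset U$ on which $\la$ is locally finite. Its matrices of generators become $u_W=(\rho_W\tens\id)(\CR_{21}\CR)$, where $\CR$ is the universal $R$-matrix \cite{Ma:book,BS}. Let $T=\Hom(\sP,\C^\times)$, write $q^\mu\in T$ for $\lambda\mapsto q^{(\lambda,\mu)}$, and regard the centre $Z$ of $G$ as the subgroup of $T$ trivial on the roots. We use the following known facts \cite{JL1,JL2}; see \cite{VY} for a treatment with numerical $q$.

\begin{itemize}
\item[(F1)] $\Delta B\subset U\tens B$ and $B=\bigoplus_{\lambda\in\sP^+}U\la K_{-2\lambda}$. The summands are the spans of the entries of the $u_W$ for $W$ irreducible. The entries of $u_W^{-1}$ also lie in $B$.
\item[(F2)] The set $\Sigma=\{K_{-2\lambda}\mid\lambda\in\sP^+\}$ consists of normal elements of $B$, and $B[\Sigma^{-1}]$ is generated by the $E_i,F_iK_i,K_{2\lambda}$. Over it, $U$ is free on either side with basis $K_\lambda$, $\lambda\in\sP/2\sP$. Both $U$ and $B$ are Noetherian and of finite Gelfand--Kirillov dimension.
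\item[(F3)] The centre of $U$ lies in $B$. It acts on the Verma module $\CM_\Lambda$ of highest weight $\Lambda\in T$ by a character $\chi_t$, where $t=(q^\varrho\Lambda)^2$, and $\chi_t=\chi_{t'}$ if and only if $t'\in\CW t$.
\item[(F4)] The annihilator of $\CM_\Lambda$ in $B$ is $B\ker\chi_t$. An irreducible $V$ occurs in $A_t=B/B\ker\chi_t$ with multiplicity the dimension of its zero weight space.
\end{itemize}

Any $\sigma\in T$ with $z=\sigma^2\in Z$ extends to a character of $U$ and gives an automorphism $\tau_\sigma(h)=h\sw1\sigma(h\sw2)$ commuting with $\la$. Finite-dimensional $U$-modules are semisimple, and the simple ones are the $\rho_V\tau_\sigma$ with $V$ irreducible. On $U\la K_{-2\lambda}$ the map $\tau_\sigma$ is the scalar $z(\lambda)^{-1}$. Its restriction to $B$ therefore depends only on $z$, and we denote it $\tau^z$.

A {\em label} is a pair $\pi=(V,z)$ with $V$ irreducible and $z\in Z$; the trivial label is $1=(\C,1)$. The representations $\rho_\pi=\rho_V\tau^z$ of $B$ are simple by (F2). They are pairwise inequivalent, since their central characters are distinct by (F3).

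{\bf 2.2} A {\em covariant} module or bimodule over $B$ is a comodule for which the products are comodule maps. Submodules, quotients and morphisms of such objects are understood to be covariant. We call a bimodule {\em finite} if it is finitely generated both as a left and as a right module.

Given $z\in Z$, a covariant right module $X$ becomes a covariant bimodule if we define the left action by
\begin{equation}\label{HC} \tau^z(x)\,m=(x\sw1\la m)\,x\sw2,\qquad x\in B,\ m\in X.\end{equation}
We call this a {\em Harish-Chandra bimodule of type $z$}. Its sub-bimodules are just its right submodules. Since also $mx=\tau^z(x\sw2)(S^{-1}x\sw1\la m)$, we have $BX_0=X_0B$ for every subcomodule $X_0$. Hence finite generation on the left and on the right are equivalent for $X$.

Next, let $l=(\rho_V\tens\id)(\CR_{21})$, a matrix over $U$ in a basis $\{v_i\}$ of $V$. It obeys $\Delta l_{ij}=\sum_kl_{ik}\tens l_{kj}$ and $l\,\Delta^{\rm op}(h)=\Delta(h)\,l$. We make $V\tens X$ a covariant bimodule by multiplying in $X$ on the right and using the braiding on the left,
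\begin{equation}\label{braid} x(v_j\tens m)=\sum_iv_i\tens(l_{ij}\la x)m.\end{equation}
Thus $x$ acts as $l(1\tens x)l^{-1}$. The braiding $m\tens v_j\mapsto\sum_iv_i\tens l_{ij}\la m$ identifies $V\tens X$ as a left module with a sum of $\dim V$ copies of $X$.

We call a covariant bimodule {\em standard} if it is a finite sum $\bigoplus_\pi V\tens X_\pi$ over labels $\pi=(V,z)$, with $X_\pi$ Harish-Chandra of type $z$. The following is proved in the Appendix.

\begin{propos}\label{structure}
\begin{enumerate}
\item The sub-bimodules of a standard bimodule $\bigoplus V\tens X_\pi$ are the $\bigoplus V\tens X'_\pi$ with $X'_\pi$ a sub-bimodule of $X_\pi$. Morphisms of standard bimodules have the form $\bigoplus\id\tens f_\pi$.
\item Every finite covariant bimodule is standard.
\item If $I$ is a maximal covariant ideal, then a covariant $B/I$-bimodule that is finitely generated on one side is finite.
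\end{enumerate}
\end{propos}

{\bf 2.3} Let $I$ be any covariant ideal and $A=B/I$. A covariant calculus on $A$ is a covariant $A$-bimodule $\Omega^1$ with a derivation $\extd:A\to\Omega^1$ which is a comodule map and has $\Omega^1=A\,\extd A$. For $\pi=(V,z)$ let $P_\pi$ be the right module $V^*\tens B$ regarded as a Harish-Chandra bimodule of type $z$. With $\{f^i\}$ the dual basis, put
\[ P_\pi(A)=P_\pi/(IP_\pi+P_\pi I),\qquad \theta_\pi=\sum_iv_i\tens f^i\tens1\in V\tens P_\pi .\]
The element $\theta_\pi$ is invariant, and we use the same symbol for its images. If $X$ is a Harish-Chandra $A$-bimodule of type $z$, morphisms $P_\pi(A)\to X$ are the same as comodule maps $V^*\to X$, that is, invariant elements of $V\tens X$.

\begin{theorem}\label{main}
The isomorphism classes of finite covariant calculi on $A$ correspond bijectively to families $(X_\pi)_{\pi\ne1}$, where $X_\pi$ is a quotient of $P_\pi(A)$ and all but finitely many are zero. The calculus of such a family is
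\[ \Omega^1=\bigoplus_{\pi\ne1}V\tens X_\pi,\qquad \extd=[\theta,\ \,],\qquad\theta=\sum_\pi\theta_\pi,\]
and $\theta$ is the only invariant 1-form implementing $\extd$. If $I$ is a maximal covariant ideal, these are all the covariant calculi finitely generated on one side.
\end{theorem}

\begin{proof} We use twice the following remark. In a standard bimodule with no component of label $1$, an invariant central element is zero. Indeed, it generates a quotient of the bimodule $B$, which has label $1$.

Start with a family $(X_\pi)$. By Proposition~\ref{structure}(1), $\theta$ generates $\Omega^1$ as a bimodule. Its image in $\Omega^1/A\,\extd A$ is invariant and central, hence zero, so we have a calculus. The remark also gives the uniqueness of $\theta$. An isomorphism of two such calculi must therefore preserve $\theta$, and by Proposition~\ref{structure}(1) it identifies the $X_\pi$ as quotients of $P_\pi(A)$.

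Conversely, let $\Omega^1$ be a finite covariant calculus. As in \cite{Wor}, form the extended bimodule
\begin{equation}\label{ext}\Omega^+=A\vartheta\oplus\Omega^1,\qquad\vartheta a=a\vartheta+\extd a,\end{equation}
with $\vartheta$ an invariant symbol. It is generated by $\vartheta$, and $\Omega^1$ is the kernel of the morphism $\Omega^+\to A$ sending $\vartheta$ to $1$. It is finite, so $\Omega^+=\bigoplus_\pi V\tens X_\pi$ by Proposition~\ref{structure}(2). Each component $\vartheta_\pi$ of $\vartheta$ is invariant and generates $V\tens X_\pi$. Hence $X_\pi$ is a quotient of $P_\pi(A)$, with $\vartheta_\pi$ the image of $\theta_\pi$.

The morphism $\Omega^+\to A$ kills the components with $\pi\ne1$. It is an isomorphism on $X_1$, because the composite $A=P_1(A)\to X_1\to A$ is the identity. Thus $\Omega^1$ is the sum of the components with $\pi\ne1$. As $\vartheta_1$ is central, $\extd=[\vartheta-\vartheta_1,\ \,]$. The last assertion is Proposition~\ref{structure}(3). \end{proof}

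Note that a $*$-calculus finitely generated on one side is automatically finite, so the theorem covers all such $*$-calculi on every $A$.

\section{Verma modules and the transmuted calculi}

{\bf 3.1} When $A$ has a central character, the quotients of $P_\pi(A)$ can be read off from category $\CO$, the finitely generated weight modules on which the $E_i$ act locally finitely. This is the method of \cite{BG,JL2}, and we include the short proof of the form that we need.

Call $\Lambda$ {\em maximal} if no $\Lambda q^\nu$, with $\nu$ a nonzero sum of positive roots, gives the same central character. Every central character comes from a maximal $\Lambda$. Fix one and write $\CM=\CM_\Lambda$. For $\CN\in\CO$ let $\CH\CN$ be the largest subcomodule of $\Hom_\C(\CM,\CN)$. It is a covariant right $A_t$-module, whose left action of type $1$ is composition with the action on $\CN$, and $\CH(W\tens\CN)=W\tens\CH\CN$. In the other direction, if $X$ is a covariant right module then $U$ acts diagonally on $X\tens_B\CM$.

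\begin{propos}\label{BG}
The functor $\CH$ is exact, and $X\cong\CH(X\tens_B\CM)$ for every finitely generated covariant right $A_t$-module $X$. Under $X\mapsto X\tens_B\CM$, the quotients of $P_\pi(A_t)$ correspond to those quotients of $V^*\tens\CM$ which have central character $\chi_{zt}$ and whose kernel is a homomorphic image of some $W\tens\CM$.
\end{propos}

\begin{proof} By maximality, a vector of weight $\Lambda$ in a module of generalised central character $\chi_t$ is singular. So $\CM$ and all $W\tens\CM$ are projective. Since $\Hom_U(W,\CH\CN)=\Hom_U(W\tens\CM,\CN)$, the functor $\CH$ is exact.

The multiplicity of an irreducible $W$ in $\CH\CM$ is $\dim\Hom_U(\CM,W^*\tens\CM)$, which is the multiplicity of the simple quotient of $\CM$ in $W^*\tens\CM$. The latter is filtered by the $\CM_{\Lambda q^\mu}$ for $\mu$ the weights of $W^*$, and by maximality only $\mu=0$ contributes. Hence $A_t\to\CH\CM$ is bijective by (F4). The natural map $X\to\CH(X\tens_B\CM)$ is thus bijective for $X=W\tens A_t$. Any $X$ is a cokernel of a map between such modules and both sides are right exact, so it is bijective in general.

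In particular, morphisms $W\tens A_t\to V^*\tens A_t$ are the same as morphisms $W\tens\CM\to V^*\tens\CM$, and their cokernels correspond. A cokernel $X$ is killed by $\ker\chi_t$ for the left action of type $z$ exactly when it is killed by $\ker\chi_{zt}$ for that of type $1$. This holds exactly when $X\tens_B\CM$ has central character $\chi_{zt}$. \end{proof}

{\bf 3.2} For a finite set $\CS$ of nontrivial labels, let $\Omega_\CS=\bigoplus_{\pi\in\CS}V\tens P_\pi$. This is a calculus on $B$, free of rank $\sum(\dim V)^2$.

\begin{propos}\label{trans}
For a finite covariant calculus on $B_q[G]$ the following are equivalent:
\begin{enumerate}
\item it is projective as a right module;
\item it is one of the $\Omega_\CS$;
\item it is the transmutation, as in \cite[Prop.~9]{Ma}, of a finite-dimensional bicovariant calculus on $C_q[G]$.
\end{enumerate}
\end{propos}

\begin{proof} Transmutation changes the products of functions with left-invariant forms by invertible linear maps, see \cite[A.3]{Ma}. A transmuted calculus is therefore free on both sides, of the same rank as before. So (3) implies (1).

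Assume (1). Then each $X_\pi$ is projective, so $\Hom_B(X_\pi,P_\pi)\to\End_B(X_\pi)$ is a surjection of comodules (we mean right module maps here). It is surjective on invariants, so $X_\pi$ is the image of a covariant idempotent $p$ on $V^*\tens B$. To obtain (2) we show that $p$ is $0$ or $1$.

Now $p$ acts naturally and $U$-linearly on $V^*\tens\CN$ for every $U$-module $\CN$. As $V^*$ is irreducible, we may replace $p$ by $1-p$ if necessary and assume that it acts as zero for $\CN=\C$. Identify all the $\CM_\Lambda$ with the subalgebra generated by the $F_i$. On each weight space of $V^*\tens\CM_\Lambda$, $p$ is then an idempotent matrix depending regularly on $\Lambda\in T$, so its rank is constant. Thus $p(V^*\tens\CM_\Lambda)$ has formal character $[\Lambda]f$ with $f$ independent of $\Lambda$. Weyl's formula for the class of $\C$ in the Grothendieck group gives
\[ 0=f\sum_{w\in\CW}(-1)^{\ell(w)}[q^{w\varrho-\varrho}],\]
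so $f=0$. The entries of $p$ thus annihilate every Verma module, and $p=0$.

Finally, recall from \cite{Ma:dcla,BS} that each $\pi\ne1$ gives a bicovariant calculus $\Gamma_\pi$ of dimension $(\dim V)^2$, and that direct sums of distinct $\Gamma_\pi$ are again calculi. By what we have proved, $\Gamma_\pi$ transmutes to some $\Omega_{\CS(\pi)}$. Transmutation preserves direct sums, so the nonempty sets $\CS(\pi)$ are pairwise disjoint by Theorem~\ref{main}. By comparing ranks, the labels in $\CS(\pi)$ have dimension at most $\dim V$. There are only finitely many labels of bounded dimension. Hence each $\CS(\pi)$ is a singleton, and we obtain a permutation of the nontrivial labels that preserves dimension. So (2) implies (3). \end{proof}

In particular, by \cite[Prop.~10]{Ma}, a projective finite $C_q[G]$-covariant calculus on $B_q[G]$ is automatically $C_q[G_\C]$-covariant. Combining the proposition with Theorem~\ref{main} answers our first question.

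\begin{corollary}
Every finite covariant calculus on a covariant quotient of $B_q[G]$ is a quotient of a transmuted finite-dimensional bicovariant calculus.
\end{corollary}

\section{$q$-fuzzy orbits of higher rank}

{\bf 4.1} Let $L\subset G$ be the Levi subgroup of a set $\Pi_L$ of simple roots, with Weyl group $\CW_L$. Let $\Lambda\in T$ be trivial on $\Pi_L$, and let $\CN$ be the parabolic Verma module obtained from $\CM_\Lambda$ by requiring the $F_i$ with $\alpha_i\in\Pi_L$ to kill the highest vector. In the spirit of \cite{DGS,DM}, the {\em $q$-fuzzy orbit} of type $G/L$ is the image $A$ of $B$ in $\End_\C(\CN)$. We call it {\em generic} if
\begin{equation}\label{generic} w(\Lambda^2)\notin\Lambda^2q^{2\sP}Z\quad\text{for all }w\in\CW\setminus\CW_L.\end{equation}
This excludes only countably many proper subvarieties of the connected centre of $L_\C$. We write $W^L$ for the invariants of the quantum Levi subgroup in $W$.

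\begin{theorem}\label{orbits}
Let $A$ be a generic $q$-fuzzy orbit. The covariant calculi on $A$ that are finitely generated on one side correspond bijectively to the finite-dimensional subcomodules $W^*\subset A$ not containing $1$. The calculus of $W^*$ is
\[\Omega^1=W\tens A,\qquad\extd=[\theta,\ \,],\]
with relations (\ref{braid}) and with $\theta$ the canonical element of $W\tens W^*$. It is free of rank $\dim W$ on both sides. An irreducible $V$ occurs in $A$ with multiplicity $\dim V^L$.
\end{theorem}

\begin{proof} Let $t=(q^\varrho\Lambda)^2$, and let $z\in Z$, $\nu\in\sP$, $w\in\CW$. Since $\CW_L$ fixes $\Lambda$ and $q^{2\sP}$ is torsion free, (\ref{generic}) gives
\begin{equation}\label{link} tq^{2\nu}=w(zt)\quad\Longrightarrow\quad w\in\CW_L,\quad z=1,\quad\nu=w\varrho-\varrho.\end{equation}
It follows that $\Lambda$ is maximal and that $\chi_{zt}\ne\chi_t$ for $z\ne1$. It also follows that $\CN$ is simple, as it has no weights $\Lambda q^\nu$ with $\nu\ne0$ in the span of $\Pi_L$.

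For any $W$, the module $W\tens\CN$ is filtered by parabolic Verma modules of highest weights $\Lambda q^\nu$, where $\nu$ runs over the highest weights of $W$ under $L$. Such a $\nu$ is $L$-dominant, so it can satisfy (\ref{link}) only if $\nu=0$. The summand of generalised central character $\chi_t$ is therefore filtered by $\dim W^L$ copies of $\CN$. It is their direct sum, since it is generated by its top weight space and this is killed by the $F_i$ with $\alpha_i\in\Pi_L$. Thus
\[ W\tens\CN\cong\CN^{\oplus\dim W^L}\oplus\CN',\]
where none of the $\chi_{zt}$ occurs in $\CN'$.

The map $A_t=\CH\CM_\Lambda\to\CH\CN$ is onto by Proposition~\ref{BG}. It factors through the inclusions $A\subset\End_\C(\CN)\subset\Hom_\C(\CM_\Lambda,\CN)$, so $\CH\CN=A$. Applying $\CH$ to the decomposition of $V^*\tens\CN$, and noting that $\ker\chi_t$ vanishes in $A$, we obtain
\[ P_{(V,1)}(A)\cong A^{\oplus\dim V^L},\qquad P_{(V,z)}(A)=0\quad(z\ne1).\]

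The covariant endomorphisms of $A$ are given by its invariants $\End_U(\CN)=\C$. Since $\Hom(P_{(V,1)}(A),A)=\Hom_U(V^*,A)$, we get the stated multiplicities, and every nonzero morphism $P_{(V,1)}(A)\to A$ is onto. A nonzero covariant ideal contains the image of such a morphism, so $A$ is a simple covariant bimodule. The quotients of $P_{(V,1)}(A)$ therefore correspond to the subspaces of $\Hom_U(V^*,A)$, that is, to the $V^*$-isotypic subcomodules of $A$. Now apply Theorem~\ref{main}, including its last assertion. \end{proof}

{\bf 4.2} Take $G=SU_n$ and $L=S(U_k\times U_{n-k})$ with $k\le n/2$. The orbit is a $q$-fuzzy Grassmannian, which is multiplicity free with constituents indexed by partitions of at most $k$ parts. Its calculi correspond to finite sets of nonempty partitions of this kind, and the smallest has rank $n^2-1$. On the full flag manifold the adjoint representation occurs $n-1$ times, and gives a family of calculi of rank $n^2-1$ parametrised by $\C P^{n-2}$.

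A classical orbit $G/L$ has no invariant 1-forms, whereas every nonzero calculus above contains $\theta$. Hence none of them agrees with the classical cotangent bundle even as a comodule.

\section{$q$-fuzzy spheres at every radius}

{\bf 5.1} Let $G=SU_2$, so that $T=\C^\times$ and $Z=\{\pm1\}$, and let $V_n$ be the irreducible comodule of dimension $n+1$. The centre of $B$ is generated by the $q$-Casimir or `time coordinate' $c_q$, and $A_t$ is the quotient by $c_q=t+t^{-1}$. By \cite[Prop.~4]{Ma} this is the Podle\'s sphere with $s^2=-t^2$. It is a Noetherian domain. We allow any $t\in\C^\times$. The parameter of \cite{HK} is $c=-(t+t^{-1})^{-2}$, and the nonstandard spheres excluded there are those with $t^2\in q^\Z$.

Replacing $t$ by $t^{-1}$ if necessary, we assume that if $t^2\in\pm q^\Z$ then $t^2=\eps q^m$ with $\eps=\pm1$ and $m\ge0$.

\begin{theorem}\label{spheres}
The finite covariant calculi on $A=A_t$ are the finite direct sums of bimodules $V_n\tens X$, at most one for each label $(V_n,z)$, taken from the following list.
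\begin{enumerate}
\item Suppose $t^2\notin\{q^2,q^4,\dots\}$. Then $X=A$ is allowed for $z=1$ and $n=2,4,\dots$. If $t^2=\eps q^m$ with $\eps=-1$ or $m$ odd, there is also one choice $X=\CE$, projective of rank one, for $z=\eps$ and $n=m,m+2,\dots$.
\item Suppose $t^2=q^{2k}$ with $k\ge1$. Then $A$ has a unique covariant ideal $J\ne0,A$, and $A/J=M_k(\C)$. Only $z=1$ and even $n$ occur, with
\[ X\in\{A,\ A/J\}\quad(2\le n<2k),\qquad X\in\{\CD,\ J\}\quad(n\ge2k).\]
Here $\CD=P_{(V_n,1)}(A)$ is a nonsplit extension $0\to A/J\to\CD\to J\to0$.
\end{enumerate}
In case (1), finite generation on one side is enough.
\end{theorem}

\begin{proof} We index Verma modules by $t$ in place of $\Lambda$. Recall that $\CM_t$ is simple unless $t=\pm q^k$ with $k\ge1$. In that case it has the simple submodule $\CM_{1/t}$, with quotient $\CL$ of dimension $k$. Our normalisation makes the highest weight of $\CM_t$ maximal.

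The module $V_n^*\tens\CM_t$ is filtered by the $\CM_{q^jt}$ with $j=n,n-2,\dots,-n$. Such a factor has central character $\chi_{zt}$ exactly when
\[ (j,z)=(0,1)\qquad\text{or}\qquad t^2=zq^{-j}.\]
Let $\CQ$ be the summand made up of these factors. By Proposition~\ref{BG} we need its quotients with central character $\chi_{zt}$.

In case (1), $\CQ$ is zero, or $\CM_t$, or $\CM_{\eps/t}$, for the labels stated (when $t^2=1$ the two conditions coincide). Both Verma modules are simple. Hence $P_\pi(A)$ is zero or one of the simple bimodules $A$ and $\CE=\CH\CM_{\eps/t}$. As $A$ is simple, the last assertion of Theorem~\ref{main} applies. When $\CE$ occurs, the $m+1$ factors of $V_m^*\tens\CM_t$ have distinct central characters. The free module $V_m^*\tens A$ of rank $m+1$ then has $m+1$ nonzero summands, one of which is $\CE$, so $\CE$ has rank one.

In case (2) we must have $z=1$ and $n$ even. If $n<2k$ then $\CQ=\CM_t$ and $P_\pi(A)=A$. Its nonzero quotients are $A$ and $\CH\CL=\End_\C(\CL)=A/J$, where $J=\CH\CM_{1/t}$.

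If $n\ge2k$ we have $0\to\CM_t\to\CQ\to\CM_{1/t}\to0$. We claim that $c_q-t-t^{-1}$ is nonzero on $\CQ$. Consider the weight space of $\CQ$ at the highest weight of $\CM_{1/t}$. It is 2-dimensional, and on it $c_q-t-t^{-1}$ is a nonzero multiple of $FE$. Since $F$ is injective on $\CQ$, the claim can fail only if this whole space is singular. But a singular weight vector in $V_n^*\tens\CM_t$ is determined by its component along the highest vector of $V_n^*$, so those of a given weight span at most a line. This proves the claim.

It follows that $c_q-t-t^{-1}$ maps $\CQ$ onto $\CM_{1/t}\subset\CM_t$. The largest quotient with central character $\chi_t$ is therefore an extension $0\to\CL\to\bar\CQ\to\CM_{1/t}\to0$. It does not split, because
\[\Hom_U(V_n^*\tens\CM_t,\CL)=\Hom_U(V_n^*,\End_\C\CL)=0\]
for $n\ge2k$. Thus $\bar\CQ$ is the dual Verma module, and its nonzero quotients are $\bar\CQ$ and $\CM_{1/t}$. The condition on kernels in Proposition~\ref{BG} holds, since both $\CL$ and $\CM_{1/t}$ are quotients of projective modules $W\tens\CM_t$. Applying $\CH$ gives $\CD$ and $J$. \end{proof}

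For $t^2\notin q^\Z$ this agrees with the list in \cite{HK}. The calculi $V_1\tens\CE$ of rank 2 occur at $t^2=\pm q$, in agreement with \cite{Her2}.

{\bf 5.2} A calculus $\Omega^1$ on $B$ induces one on $B/I$, namely its quotient by the sub-bimodule generated by $I\Omega^1$, $\Omega^1I$ and $\extd I$. For $V\tens P_\pi$ this is $V\tens P_\pi(B/I)$.

\begin{corollary}
The 4D calculus of \cite[Prop.~5]{Ma} induces the zero calculus on $A_t$ unless $t^2=q^{\pm1}$, when it induces one of rank 2.
\end{corollary}

\begin{proof} By the proof of Proposition~\ref{trans}, the calculus is $V_1\tens P_{(V_1,z)}$ for some $z$. In the notation of \cite{Ma} we have $c_q=q^{-1}\alpha+q\delta$, with counit $q+q^{-1}$. The relations there give $e_dc_q\equiv(q^2+q^{-2})e_d$ modulo $B^+\Omega^1$, where $B^+$ is the kernel of the counit. Hence $\chi_{zq}$ occurs in $V_1^*\tens\CM_{q^2}\cong\CM_{q^3}\oplus\CM_q$, which forces $z=1$. Now use Theorem~\ref{spheres}. \end{proof}

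The relation in \cite[Prop.~7]{Ma} thus has to be imposed as a bimodule relation, and it then removes more than one dimension. The 3D calculus is $V_2\tens A_t$.

{\bf 5.3} It remains to treat one-sided finite generation when $t^2=q^{2k}$, $k\ge1$. Note that $J^2=J$, since $J^2$ is a nonzero covariant ideal. Let $Y=(A/J)\tens A$, with $A$ acting on the outer sides.

\begin{propos}\label{oneside}
We have $Y=Y_0\oplus Y_2\oplus\dots\oplus Y_{2k-2}$, where $Y_n$ has a unique proper nonzero sub-bimodule $Y_n'$, which is infinite-dimensional, and $Y_n/Y_n'=V_n\tens A/J$. Let $\Phi_n$ be the fibre product of $V_n\tens A$ and $Y_n$ over $V_n\tens A/J$.

The covariant calculi on $A$ that are finitely generated as right modules are as in Theorem~\ref{spheres}(2), with two additions. For even $n$ with $2\le n<2k$ the summand may also be $Y_n$ or $\Phi_n$, and there may be one further summand $Y_0'$.
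\end{propos}

\begin{proof} For $r\ge2k$ let $\Theta=\bigoplus V_n\tens P_{(V_n,1)}(A)$, summed over even $n$ with $0\le n\le r$. It is generated by the invariant element $\sum\theta_\pi$. Since $J\CD=\CD$, we have $\Theta/J\Theta=\bigoplus_{n<2k}V_n\tens A/J$, and this is a quotient of $Y$.

As $A/J=\End(V_{k-1})$, the sub-bimodules of $Y$ correspond to the covariant right submodules of
\[ V_{k-1}^*\tens A=\bigoplus_{j=1,3,\dots,2k-1}\CH\CM_{\pm q^j}.\]
Each of these Verma modules is uniserial of length two, with a finite-dimensional quotient. By the proof of Proposition~\ref{BG}, each summand is uniserial of length at most two. It is infinite-dimensional and has a nonzero finite-dimensional quotient, so the length is two. The socles are pairwise nonisomorphic, as their central characters differ. The semisimple quotient $\Theta/J\Theta$ has $k$ summands, so it is the top of $Y$. This proves the first statement.

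Next, the product $J\tens_A\Theta\to\Theta$ is injective. By the braiding in 2.2 it is enough to check this for $A$, where it is clear, and for $\CD$. The map $J\tens_A\CD\to\CD$ is onto. It splits because $\CD=P_{(V_n,1)}(A)$ is projective among Harish-Chandra $A$-bimodules of type $1$. Its kernel is killed by $J$ and is a summand of $J\tens_A\CD=J(J\tens_A\CD)$, so it is zero.

Now let $\Omega^1$ be finitely generated on the right, and form $\Omega^+$ as in (\ref{ext}). By Corollary~\ref{almost} in the Appendix, $\Omega^+$ has a standard quotient whose kernel is killed by $J$ on the left. This quotient is generated by $\vartheta$, so it is a quotient of $\Theta$ for large $r$. Let $N\subset\Omega^+\oplus\Theta\oplus Y$ be generated by $(\vartheta,\sum\theta_\pi,1\tens1)$.

The kernel of $N\to\Theta$ is killed by $J=J^2$. So $J\tens_AN\cong J\tens_A\Theta$, and $JN$ embeds in $\Theta$. But $JN$ is the kernel of $N\to Y$. Hence $N$ embeds in $\Theta\oplus Y$, as the fibre product over $\Theta/J\Theta$:
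\[ N\cong\bigoplus_{n<2k}\Phi_n\ \oplus\bigoplus_{2k\le n\le r}V_n\tens\CD .\]
Thus the possible $\Omega^+$ are the quotients of $N$ through which $N\to A$ factors.

The displayed summands have no composition factors in common, so we may treat them separately. Each $\Phi_n$ has a simple top, and its radical is the sum of the nonisomorphic simple bimodules $V_n\tens J$ and $Y_n'$. Its quotients are therefore $\Phi_n$, $Y_n$, $V_n\tens A$, $V_n\tens A/J$ and $0$. For $n=0$ only $\Phi_0$ and $A$ map onto $A$, with kernels $Y_0'$ and $0$. \end{proof}

None of the additional calculi is finitely generated on the left, so none is a quotient of a transmuted finite-dimensional calculus. The two-sided hypothesis in Theorem~\ref{main} therefore cannot be dropped.

{\bf 5.4} We note finally what is not covered. The standard $q$-sphere $s=0$ and the standard quantum flag manifolds are limits of our orbits and are not among them. For nongeneric orbits of higher rank, Theorem~\ref{main} and Proposition~\ref{BG} reduce the classification to submodule lattices in $\CO$, which we have not listed. We say nothing about calculi that are finitely generated on neither side; for recent constructions on Podle\'s spheres with no finiteness requirement, see \cite{BO}. The higher exterior algebras and the case of roots of unity are natural next problems.

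\appendix
\section{Structure of covariant bimodules}

{\bf A.1} We first prove Proposition~\ref{structure}(1). For later use we allow the action $\la$ on the $X_\pi$ not to be locally finite; formulae (\ref{HC}) and (\ref{braid}) still make sense. Write $x\circ m=(x\sw1\la m)x\sw2$ for $x\in B$. For $W$ irreducible and $u=u_W$, consider the operators
\[ D_{ij}(m)=\sum_ku_{ik}\circ\big((u^{-1})_{kj}\,m\big).\]
They preserve every covariant sub-bimodule.

On $V\tens X$ with $X$ of type $z$, the operator $x\circ$ is given by $\Delta(\tau^zx)$, and left multiplication by $x$ is $l(1\tens x)l^{-1}$. Number the factors of $\End(W)\tens\End(V)\tens U$ by $0,1,2$. Then
\[ (\id\tens\Delta)u=\CR_{10}u_{02}\CR_{01},\qquad \CR_{21}u_{02}\CR_{21}^{-1}=\CR_{01}^{-1}u_{02}\CR_{01}.\]
The first identity follows from the coproducts of $\CR$. The second holds because $u_{02}$ commutes with $\Delta U$, hence with $\CR_{01}\CR_{21}$. The first matrix times the inverse of the second is $\CR_{10}\CR_{01}$. As $\tau^z$ is a scalar on the entries of $u$, we conclude that
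\[ D_{ij}=\rho_\pi(u_{ij})\tens\id\quad\text{on }V\tens X_\pi.\]

The $u_{ij}$ span $B$ as $W$ varies, and the $\rho_\pi$ are inequivalent simple representations. By the density theorem, a sub-bimodule of $\bigoplus V\tens X_\pi$ is stable under $\bigoplus\End(V)\tens\id$. It therefore has the form $\bigoplus V\tens X'_\pi$. Here $X'_\pi$ is a right submodule. It is a comodule because it is the image of $V^*\tens(V\tens X'_\pi)$ under evaluation. The converse is clear, and the statement on morphisms follows by considering graphs.

{\bf A.2} Let $M$ be a covariant bimodule and put $\tilde M=U\tens_BM\tens_BU$, with the diagonal action $\la$. We claim that $M\to\tilde M$ is injective.

By (F2), the kernel of the $U$-linear map $M\to U\tens_BM$ is the left $\Sigma$-torsion. If $M_0$ is a finite-dimensional subcomodule of this kernel, then $sM_0=0$ for some $s\in\Sigma$. For $m\in M_0$ we get
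\[(h\la s)m=h\sw1\la\big(s(Sh\sw2\la m)\big)=0.\]
By (F1), $M_0$ is killed by the entries of a matrix invertible over $B$, so $M_0=0$. The same argument works on the right, using $m(h\la s)=h\sw2\la((S^{-1}h\sw1\la m)s)$. Thus $M$ embeds in $M\tens_BU$. This has no left $\Sigma$-torsion by flatness, so it embeds in $\tilde M$.

{\bf A.3} Let $N$ be a $U$-bimodule with a $U$-action $\la$ for which the products are equivariant, such as $\tilde M$. Define
\begin{equation}\label{star} h*m=(Sh\sw1)(h\sw2\la m)h\sw3,\qquad\text{so that}\qquad h\la m=h\sw1(h\sw2*m)Sh\sw3.\end{equation}
The antipode axioms give $h*(amb)=a(h*m)b$, and then $g*(h*m)=(gh)*m$. So $*$ is an action of $U$ by bimodule maps.

\begin{propos}\label{std}
If all the $E_i*$ and $F_i*$ are nilpotent on $N$, then every covariant $B$-sub-bimodule of $N$ is standard.
\end{propos}

\begin{proof} In any representation of $U$, $F_i^n=0$ implies $\prod_{|j|<n}(K_i^2-q_i^{2j})=0$, where $q_i=q^{(\alpha_i,\alpha_i)/2}$; see the proof of \cite[Prop.~2.3]{Jan}. A power of each $K_\lambda$ is a monomial in the $K_i^{\pm1}$. Hence $N$ is a weight module under $*$ with finitely many weights. By the triangular decomposition, $*$ factors through a finite-dimensional quotient of $U$.

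So $N$ is a finite sum of isotypic components, each a $U$-bimodule and stable under $\la$ by (\ref{star}). Write the component of $\rho_V\tau_\sigma$ as $V\tens X$, where $*$ acts on $V$ and the bimodule structure is on $X$. Then
\[ h\la(v\tens m)=h\sw2v\tens h\sw1m\,\sigma(h\sw3)Sh\sw4 .\]
Give $X$ the action $h\la m=\tau_\sigma(h\sw1)mSh\sw2$. This makes its products equivariant, and (\ref{HC}) holds with $z=\sigma^2$. Since $l\,\Delta^{\rm op}(h)=\Delta(h)\,l$, left multiplication by $l$ carries the displayed action to the diagonal one. It carries the left action to (\ref{braid}) and commutes with the right action.

Collecting the components with the same $(V,\sigma^2)$, we see that $N$ is, as a $B$-bimodule, of the form considered in A.1. The result proved there now applies. \end{proof}

{\bf A.4} We come to the step that uses finite generation.

\begin{propos}\label{nil}
Let $M$ be a covariant bimodule and let $e$ be one of the $E_i$, $F_iK_i$.
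\begin{enumerate}
\item If $M$ is finite then $e*$ is nilpotent on $\tilde M$.
\item Suppose that $M$ is a bimodule over $A=B/I\ne0$ and is finitely generated on the right (respectively left). Then for some $n$, a nonzero covariant ideal of $A$ annihilates $e^n*\tilde M$ on the left (respectively right).
\end{enumerate}
\end{propos}

\begin{proof} Let $\alpha=\pm\alpha_i$ be the weight of $e$, and let $s_0=K_{-2\varrho}$. Then $s_0e\in B$, as it is a multiple of $e\la s_0=es_0-s_0e$. Put $y=S^{-1}(s_0e)$ and $\phi=y*$. Up to a scalar, $y$ is $e$ times some $K_\lambda$, so $\phi^n\tilde M=e^n*\tilde M$. By (F1) we have $Sy\sw1\tens y\sw2\tens y\sw3\in B\tens U\tens U$, so $\phi$ preserves the right $U$-module $MU\subset\tilde M$. By (\ref{star}), $\phi$ shifts $\la$-weights by $\alpha$.

We claim that for $a_k\in U$ with weight components $a_{k,\beta}$,
\begin{equation}\label{sep} \sum_k\phi^k(m)a_k=0\ \text{ for all }m\in M\quad\Longrightarrow\quad\phi^k(M)a_{k,\beta}=0\ \text{ for all }k,\beta.\end{equation}
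To see this, replace $m$ by $mK_{-2\lambda}$ with $\lambda\in\sP^+$, and multiply on the right by $K_{2\lambda}$. As $\phi$ is a bimodule map, this gives
\[\sum_\beta q^{-2(\lambda,\beta)}\sum_k\phi^k(m)a_{k,\beta}=0 .\]
Distinct characters of $\sP^+$ are linearly independent, so each inner sum vanishes. When $m$ is a weight vector its terms have distinct $\la$-weights, so each term vanishes. This proves (\ref{sep}). The same holds with coefficients on the left.

For (1), let $m_1,\dots,m_r$ generate $M$ as a left module. The right $U$-module $(MU)^r$ is Noetherian. So for some $n$ there are $a_k\in U$, independent of $j$, with
\[\phi^n(m_j)=\sum_{k<n}\phi^k(m_j)a_k,\qquad j=1,\dots,r.\]
By left linearity this holds with any $m\in M$ in place of $m_j$. Then (\ref{sep}) gives $\phi^n(M)=0$, and so $\phi^n=0$ on $\tilde M=UMU$.

For (2), note that $UI=IU$ by covariance, so $MU$ is a finitely generated right module over $\bar A=U/IU$. By (F2) there are a finite-dimensional subspace $C\subset B$ containing $1$ and a constant $d$ with the following property: words of length at most $n$ in a fixed finite set of generators of $U$ lie in $\sum_{\lambda\in\sP/2\sP}K_\lambda s_0^{-n}C^{dn}$. Hence $\GK\bar A\le\GK A$. Also $\End_{\bar A}(MU)$ is a subquotient of a matrix algebra over $\bar A$. For a central variable $\xi$ we thus have \cite{KL}
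\[\GK\End_{\bar A}(MU)\le\GK A<\GK A[\xi].\]
The homomorphism $A[\xi]\to\End_{\bar A}(MU)$ given by the left action and $\xi\mapsto\phi$ therefore has a kernel.

By the left-handed form of (\ref{sep}), $a\phi^n(M)=0$ for some $n$ and some weight vector $a\in B\setminus I$. Now $\tilde M=\sum_\lambda K_\lambda MU$ and $a$ commutes with each $K_\lambda$ up to a scalar, so $a\phi^n\tilde M=0$. The left annihilator of the $U$-bimodule $\phi^n\tilde M$ is an ideal of $U$, hence stable under $\la$. Its intersection with $B$ contains $I$ and $a$, as required. For the other side, use $y=s_0e$, for which $y*$ preserves $UM$, and exchange left and right. \end{proof}

Parts (2) and (3) of Proposition~\ref{structure} now follow from A.2 and Propositions~\ref{std} and~\ref{nil}. For (3), recall from 2.2 that a standard bimodule finitely generated on one side is finite. We also obtain the statement used in 5.3.

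\begin{corollary}\label{almost}
Suppose that $A$ has a smallest nonzero covariant ideal $J$. A covariant $A$-bimodule $M$ that is finitely generated on the right has a sub-bimodule $M'$ with $JM'=0$ and $M/M'$ standard.
\end{corollary}

\begin{proof} Let $\mathfrak a\subset U$ be the ideal generated by the $E_i^n$ and $F_i^n$, with $n$ large. By Proposition~\ref{nil}(2), $J(\mathfrak a*\tilde M)=0$. Take $M'=M\cap(\mathfrak a*\tilde M)$ and apply Proposition~\ref{std} to $\tilde M/\mathfrak a*\tilde M$. \end{proof}

{\bf A.5} The same arguments prove Theorem~\ref{main} in the undeformed fuzzy case $B=U=U(g)$, where $l=1$ and a label is just an irreducible $V$. Here $\tilde M=M$, and the action $\xi*m=\xi\la m-[\xi,m]$ of $\xi\in g$ takes the place of the $D_{ij}$ in A.1. To obtain (\ref{sep}), one replaces $m$ by $mh$ with $h$ in the Cartan subalgebra, which shows that the relation still holds with $[h,a_k]$ in place of $a_k$.

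\end{document}
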